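\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{cor}{Corollary}
 \newtheorem{lem}{Lemma}
 \newtheorem{prop}{Proposition}
\theoremstyle{remark}
 \newtheorem{rem}{Remark}
\allowdisplaybreaks
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\FS}{F(\mathcal S)}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\wlim}{w-lim}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Semigroups of Nonexpansive Mappings]
{Common Fixed Points of Semigroups of Nonexpansive Mappings
without Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonexpansive semigroup, Invariant mean, Opial property,
 Mann iteration, Left reversible semigroup, Radon--Nikod\'ym property}
\subjclass[2020]{Primary 47H20, Secondary 47H10, 46B20}

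\begin{abstract}
We sharpen Suzuki's theorems on commutative nonexpansive semigroups.
His characterization of common fixed points is extended to arbitrary
semigroups on sets with property (P). We identify the sets on which it
survives the addition of two dimensions, and we show that normal structure
does not imply it. His iteration is then shown to converge as soon as the
step sizes have divergent sum: strongly on compact sets and, for strongly
asymptotically invariant means, weakly on weakly compact sets with the Opial
property. Lastly, the common fixed points of a left reversible nonexpansive
semigroup on a bounded closed convex subset of any reflexive space form a
nonempty nonexpansive retract.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a nonempty weakly compact convex subset of a real Banach space $E$.
A self-mapping $T$ of $C$ is {\it nonexpansive} when it does not increase
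distances. Its fixed point set $F(T)$ can be empty \cite{Alspach}.
It is nonempty if $C$ has normal structure \cite{Kirk} and, by a recent
preprint of OpenAI \cite{OpenAI}, if $E$ is reflexive. The latter result has
been extended to spaces with the Radon--Nikod\'ym property in \cite{Tanaka};
see \cite[Section 6]{Barroso}.

Let $S$ be a semigroup. A {\it nonexpansive semigroup} on $C$ is a family
$\mathcal S=\{T_t:t\in S\}$ of nonexpansive self-mappings of $C$ with
$T_{st}=T_sT_t$, and $\FS$ is the set of its common fixed points.
Bruck \cite{Bruck} showed that $\FS$ is a nonempty nonexpansive retract of $C$
if $S$ is commutative and all closed convex subsets of $C$ have the fixed point
property. He asked whether left reversibility can replace commutativity.
Lim \cite{Lim} obtained a common fixed point for left reversible semigroups
under normal structure, and Borzdy\'nski \cite{Borz} has recently answered
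the question for elementary amenable groups.

A mean $\mu$ on $S$ gives an averaged mapping $T_\mu$; see
Section \ref{SC:pre} for the definitions. Given means $\mu_n$,
numbers $\alpha_n\in[0,1]$ and $x_1\in C$, consider the Mann iteration
\begin{equation}\label{EQ:mann}
 x_{n+1}=\alpha_nT_{\mu_n}x_n+(1-\alpha_n)x_n .
\end{equation}
Our starting point is the next theorem, in which $E$ need not be strictly
convex.

\begin{thm}[Suzuki \cite{Suzuki}]\label{THM:Suzuki}
Suppose that $S$ is commutative.
\begin{enumerate}
\item If $E$ has the Opial property or $C$ is compact, then $F(T_\mu)=\FS$ for
 every invariant mean $\mu$.
\item If $C$ is compact, $\{\mu_n\}$ is asymptotically invariant and
 \begin{equation}\label{EQ:old}
 \lim_n\|\mu_n-\mu_{n+1}\|=0,\qquad
 0<\liminf_n\alpha_n\leq\limsup_n\alpha_n<1,
 \end{equation}
 then the sequence \eqref{EQ:mann} converges strongly to a point of $\FS$.
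\end{enumerate}
\end{thm}

Lau, Miyake and Takahashi \cite{LMT} carried the compact case over to amenable
semigroups. Atsushiba and Takahashi \cite{AT} studied weak convergence of Mann
type iterations for commutative semigroups in spaces with the Opial property,
and Kang \cite{Kang} studied $F(T_\mu)$ for left amenable semigroups.

In this paper we improve both parts of Theorem \ref{THM:Suzuki}.
In Section \ref{SC:chara} we prove (i) for every semigroup under property (P),
which is weaker than the Opial property, and we give a converse.
We also show that (i) fails in a renorming of $\ell^2$ with normal structure.
In Section \ref{SC:conv} we replace all of \eqref{EQ:old} by
$\sum_n\alpha_n=\infty$, again for every semigroup. We then prove a weak
convergence theorem under the same condition, with the Opial property in place
of compactness. In Section \ref{SC:retr} we answer Bruck's question for weakly
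compact convex sets in spaces with the Radon--Nikod\'ym property, and so in all
reflexive spaces. That section builds on the method of \cite{OpenAI}, but it
uses no result from there. We do not settle Bruck's question in general Banach
spaces.

\section{Preliminaries}\label{SC:pre}

The symbols $E$, $C$, $S$ and $\mathcal S$ keep the meaning given above.
We say that $f\in E^*$ {\it norms} $x$ if $\|f\|\leq1$ and $f(x)=\|x\|$.

Consider the following conditions on sequences $\{x_n\}$ in $C$ with weak
limit $u$. The set $C$ has
\begin{itemize}
\item the {\it Opial property} if
 $\liminf_n\|x_n-u\|<\liminf_n\|x_n-y\|$ for all $y\in C\setminus\{u\}$;
\item {\it property} (P) if $\liminf_n\|x_n-u\|<\diam\{x_n:n\in\N\}$
 whenever $\{x_n\}$ is not constant;
\item {\it asymptotic} (P) if
 $\liminf_n\|x_n-u\|<\lim_k\diam\{x_n:n\geq k\}$
 whenever $\{x_n\}$ does not converge strongly.
\end{itemize}
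For the last two notions see Tan and Xu \cite{TX} and Sims and Smyth \cite{SS}.
Compact sets have all three properties. Clearly the first and the third each
imply (P). Property (P) implies normal structure, and uniform normal structure
of $E$ implies asymptotic (P); see \cite{SS}.
The space $E$ has the {\it Kadec--Klee property} if $x_n\to u$ weakly and
$\|x_n\|\to\|u\|$ together imply $x_n\to u$ strongly.

Let $B(S)$ be the space of bounded real functions on $S$ with the supremum norm,
and put $(\ell_sa)(t)=a(st)$. Throughout, $X$ is a linear subspace of $B(S)$
which is invariant under every $\ell_s$ and contains the constants and the
functions $t\mapsto f(T_tx)$ for $x\in C$ and $f\in E^*$.
A {\it mean} is an element $\mu\in X^*$ with $\|\mu\|=\mu(1)=1$. We also write
$\mu_t(a(t))$ for $\mu(a)$, and we put $s\mu=\mu\circ\ell_s$.
The mean is {\it left invariant} if $s\mu=\mu$ for all $s$.
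The semigroup is {\it left amenable} if $B(S)$ has such a mean; commutative
semigroups are left amenable.
A sequence of means $\{\mu_n\}$ is {\it asymptotically left invariant} if
$\mu_n-s\mu_n\to0$ weakly$^*$ for every $s$, and {\it strongly} so if the
convergence is in the norm of $X^*$.

The formula $f(T_\mu x)=\mu_t(f(T_tx))$, $f\in E^*$, defines a nonexpansive
self-mapping $T_\mu$ of $C$. It preserves every closed convex
$\mathcal S$-invariant set, so $\FS\subset F(T_\mu)$.
We write $\tilde\mu$ for a Hahn--Banach extension of $\mu$ to a mean on $B(S)$.
A Lipschitz convex function $\varphi$ on $C$ is a supremum of continuous affine
functions. Hence
\begin{equation}\label{EQ:jensen}
 \varphi(T_\mu x)\leq\tilde\mu_t\big(\varphi(T_tx)\big)
 \quad\text{and}\quad
 \varphi(T_{s\mu}x)\leq\tilde\mu_t\big(\varphi(T_{st}x)\big).
\end{equation}
We call such a $\varphi$ a {\it Lyapunov function} if
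$\varphi\circ T_t\leq\varphi$ for all $t$.
In that case $\varphi\circ T_\mu\leq\varphi$ for every mean $\mu$.

Let $\Omega$ be the compact space of ultrafilters on the set $C$.
For $\omega\in\Omega$ and $y\in C$, let $v(\omega)$ be the weak limit of
$\omega$, and let $d(\omega,y)=\lim_{x\to\omega}\|x-y\|$.
We record two lemmas for later use.

\begin{lem}\label{LEM:opial}
If $C$ has the Opial property, then $d(\omega,v(\omega))<d(\omega,y)$ for all
$\omega\in\Omega$ and $y\in C\setminus\{v(\omega)\}$.
\end{lem}

\begin{proof}
Put $u=v(\omega)$. The point $(u,d(\omega,u),d(\omega,y))$ lies in the weak
closure of $\{(x,\|x-u\|,\|x-y\|):x\in C\}$, which is relatively weakly compact
in $E\times\R^2$. By the Eberlein--\v Smulian theorem, every point in the weak
closure of such a set is the weak limit of a sequence from the set.
Apply the Opial property to the first coordinates of that sequence.
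\end{proof}

\begin{lem}\label{LEM:star}
Let $\{u_i:i\in I\}$ be unit vectors of $E$ with $\|u_i-u_k\|=2$ for $i\neq k$.
For $\sigma:I\to I$ put
$$ R_\sigma x=\sum_{i\in I}(1-\|x-u_i\|)^+\,u_{\sigma(i)} .$$
Then $R_\sigma$ is a nonexpansive mapping of $E$ into the union of the segments
$[0,u_i]$. Moreover $R_\sigma u_i=u_{\sigma(i)}$ and
$R_\sigma R_\tau=R_{\sigma\circ\tau}$.
\end{lem}

\begin{proof}
The open unit balls around the $u_i$ are disjoint, so the sum has at most one
nonzero term. If $x$ and $y$ lie in the balls around $u_i$ and $u_k$ with
$i\neq k$, then
$$\|R_\sigma x-R_\sigma y\|\leq2-\|x-u_i\|-\|y-u_k\|\leq\|x-y\|.$$
In all other cases at most one index occurs, and its coefficient is
$1$-Lipschitz. The last assertions follow from
$R_\sigma(\theta u_i)=\theta u_{\sigma(i)}$ for $\theta\in[0,1]$.
\end{proof}

\section{Characterizations}\label{SC:chara}

The sequence in our first proof is a noncommutative version of the one in
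\cite[Theorem 2]{Suzuki}.

\begin{thm}\label{THM:chara}
Let $S$ be any semigroup and let $\mu$ be a left invariant mean on $X$.
Suppose that $C$ has property {\rm(P)}, or that $E$ has the Kadec--Klee property
and $\FS\neq\varnothing$. Then $F(T_\mu)=\FS$.
\end{thm}

\begin{proof}
Let $T_\mu z=z$ and put $\lambda=\sup_t\|T_tz-z\|$. We have to show that
$\lambda=0$. For $r,s\in S$, \eqref{EQ:jensen} gives
$$\|T_rz-z\|\leq\tilde\mu_t\big(\|T_rz-T_{rst}z\|\big)
 \leq\tilde\mu_t\big(\|z-T_{st}z\|\big).$$
Hence $\tilde\mu_t(\|T_{st}z-z\|)=\lambda$ for every $s$.

We choose $s_n\in S$ with $s_{n+1}\in s_nS$, points $x_n=T_{s_n}z$, and $f_n$
norming $x_n-z$, such that
\begin{equation}\label{EQ:seq}
 \|x_n-z\|\geq\lambda-8^{-n},\qquad
 f_k(x_k-x_n)\geq\lambda-2^{-k}\quad(k<n).
\end{equation}
The definition of $\lambda$ provides $s_1$. Given $s_1,\dots,s_n$, put
$$ h(t)=8^{n+1}\big(\lambda-\|T_{s_nt}z-z\|\big)
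 +\sum_{k=1}^n2^k\big(\lambda-f_k(x_k-T_{s_nt}z)\big).$$
Since $s_nt\in s_kS$, we have $\|x_k-T_{s_nt}z\|\leq\lambda$, so every term is
nonnegative. Also
$\tilde\mu(h)=\sum_{k\leq n}2^k(\lambda-\|x_k-z\|)<1$.
Take $t$ with $h(t)<1$ and put $s_{n+1}=s_nt$.
Then \eqref{EQ:seq} holds for $n+1$.

A subsequence of $\{x_n\}$ converges weakly to some $u$. We have
$\diam\{x_n\}\leq\lambda$, and \eqref{EQ:seq} gives
$\lambda-2^{-k}\leq\|x_k-u\|\leq\lambda$ for all $k$.
Under (P) the subsequence must be constant, and so $\lambda=0$.

In the other case take $y\in\FS$ and $g$ norming $z-y$. In the $n$th step add to
$h(t)$ the term $n\big(\|z-y\|-g(T_{s_nt}z-y)\big)$, which is nonnegative and
has mean zero. Then $g(x_n-y)\to\|z-y\|$, and therefore
$\|u-y\|\geq\|z-y\|\geq\|x_n-y\|$ for all $n$.
By the Kadec--Klee property the subsequence converges strongly to $u$.
Thus $\lambda=0$ again.
\end{proof}

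We turn to the converse. Below, $E\times\R^2$ carries an arbitrary norm whose
restriction to $E$ is the given one. Every such norm induces the product
topology.

\begin{thm}\label{THM:converse}
The following are equivalent:
\begin{enumerate}
\item $C$ has asymptotic {\rm(P)};
\item for every such norm, $F(T_\mu)=\FS$ for every nonexpansive semigroup on
 $C\times[0,1]^2$ and every left invariant mean $\mu$;
\item for every such norm and every nonexpansive self-mapping $T$ of
 $C\times[0,1]^2$, weak convergence of $\{T^nz\}$ to $z$ implies $Tz=z$.
\end{enumerate}
\end{thm}

\begin{proof}
The last two coordinates of a weakly convergent sequence converge strongly.
So asymptotic (P) passes from $C$ to $C\times[0,1]^2$, and (i) implies (ii) by
Theorem \ref{THM:chara}. A Banach limit shows that (ii) implies (iii).

Suppose that (i) fails. After translating $C$ and multiplying the norm by a
constant, we have a weakly null sequence $\{y_n\}$ in $C$ with $\|y_n\|\to1$ and
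$\lim_k\diam\{y_n:n\geq k\}=1$. Let $f_n$ norm $y_n$. Passing to a subsequence,
we find $f\in E^*$ with $\lim_nf_n(y_m)=f(y_m)$ for all $m$; note that
$f(y_m)\to0$. Put $t_m=10^{-m}$ for $m\geq1$. A further subsequence satisfies
$$ |f_j(y_m)-\delta_{jm}|\leq t_m/2,\qquad
 \diam\{0,y_m,y_{m+1},\dots\}\leq1+t_m\qquad(j,m\geq1).$$

Fix $j$, and define an operator $N$ on $\ell^1(\{j,j+1,\dots\})$ by
$(Nc)_m=\sum_{k\geq j}c_k(f_k(y_m)-\delta_{km})$. Then $\|N\|\leq5t_j/9$.
The vector $b=(1-t_j,-3t_{j+1},-3t_{j+2},\dots)$ has norm $1-2t_j/3$, so
$c=(I+N)^{-1}b$ has norm at most $1$. Thus $g_j=\sum_kc_kf_k$ satisfies
$\|g_j\|\leq1$ and
$$ g_j(y_j)=1-t_j,\quad g_j(y_m)=-3t_m\ \ (m>j),\quad
 |g_j(y_m)|\leq t_m/2\ \ (m<j).$$

Put $y_0=0$, $t_0=0$, and $\rho_m=1/2+t_m$ for $m\geq0$.
Embed $E$ isometrically in some $\ell^\infty(\Gamma)$. Since
$\|y_j-y_m\|\leq\rho_j+\rho_m$, the function
$e(\gamma)=\sup_m(y_m(\gamma)-\rho_m)$ satisfies $\|y_m-e\|_\infty\leq\rho_m$
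for all $m\geq0$. Define
\begin{align*}
 \psi_j(x,\xi,\eta)&=g_j(x)+2\xi+\eta/2,\\*
 \|(x,\xi,\eta)\|&=\max\Big\{\|x+\eta e\|_\infty,\
  \sup_{j\geq1}|\psi_j(x,\xi,\eta)|,\ |\xi|,\ |\eta|/2\Big\}.
\end{align*}
This norm extends that of $E$. Let $u_m=(y_m,t_m,-1)/\rho_m$. Then
$\psi_j(u_j)=1$, $\psi_j(u_m)=-1$ if $m>j$ or $m=0$, and $|\psi_j(u_m)|\leq1$
otherwise. Hence $u_0,u_1,\dots$ are unit vectors at mutual distance $2$, and
$u_m\to u_0$ weakly.

With $o=(0,0,1)$, the segments $[o,o+u_m/2]$ lie in $C\times[0,1]^2$.
Let $\sigma(m)=m+1$. By Lemma \ref{LEM:star},
$Tx=o+\frac12R_\sigma(2x-2o)$ is a nonexpansive self-mapping of
$C\times[0,1]^2$. For $z=o+u_0/2$ we have $T^nz=o+u_n/2\to z$ weakly and
$\|Tz-z\|=1$. So (iii) fails.
\end{proof}

Theorem \ref{THM:converse} does not describe the sets $C$ on which the
characterization itself holds. Natural candidates would be the sets with normal
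structure, or the sets with the fixed point property. The next example rules
out both.

\begin{prop}\label{PROP:ns}
There are a space with normal structure isomorphic to $\ell^2$, a nonexpansive
self-mapping $T$ of its unit ball, and a point $z$ with $Tz\neq z$ such that
$T^nz\to z$ weakly.
\end{prop}

\begin{proof}
For $w=(\tau,x)\in\R\times\ell^2$ put $Aw=(2^{-n}x_n)_n\in\ell^2$ and
$$ N(w)=\max\big\{|\tau|,\ \sup_n|2x_n-\tau|,\ \|x\|_2\big\},\qquad
 q(w)=\|(Aw)^+\|_2+\|(Aw)^-\|_2 .$$
We use the norm $N+q$; the second term is modeled on Bynum's norm \cite{Bynum}.
The vectors $u_0=(1,0)$ and $u_n=(1,e_n)/(1+2^{-n})$ have norm $1$ and mutual
distance $2$, and $u_n\to u_0$ weakly. Take $z=u_0$ and $T=R_\sigma$ with
$\sigma(n)=n+1$.

Suppose that normal structure fails. By the Brodski\u\i--Milman criterion
\cite{GK}, there are a bounded sequence $\{w_n\}$ and $\delta>0$ with
$\|w_n-w\|\to\delta$ for all $w\in D=\overline{\co}\{w_n\}$.
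We may assume that $w_n\to0$ weakly. Since $A$ is compact,
$q(w)=\delta-\lim_nN(w_n-w)$ on $D$. So $q$ is concave as well as convex on $D$,
and $q(w+w')=q(w)+q(w')$ for $w,w'\in D$. By strict convexity of $\ell^2$, the
vectors $(Aw)^+$ with $w\in D$ lie on one line through $0$, and so do the
vectors $(Aw)^-$. Hence $D$ is finite dimensional. Then $\|w_n\|\to0$, which
contradicts $0\in D$ and $\delta>0$.
\end{proof}

\section{Convergence Theorems}\label{SC:conv}

We begin with the compact case.

\begin{thm}\label{THM:compact}
Let $C$ be compact, let $S$ be any semigroup, and let $\{\mu_n\}$ be an
asymptotically left invariant sequence of means on $X$.
If $\alpha_n\in[0,1]$ and $\sum_n\alpha_n=\infty$, then the sequence
\eqref{EQ:mann} converges strongly to a point of $\FS$.
\end{thm}

\begin{proof}
By the Arzel\`a--Ascoli theorem, the uniform closure $\Sigma$ of $\mathcal S$ is
a compact metrizable topological semigroup. Therefore it contains an idempotent
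$e$ such that $G=e\Sigma e$ is a compact group with identity $e$;
see \cite{BJM}. Integrals over $G$ refer to its normalized Haar measure.

Let $\mathcal P$ be the compact metrizable space of probability measures on
$\Sigma$. Put $P_\nu y=\int Vy\,d\nu(V)$; this is continuous in
$(y,\nu)\in C\times\mathcal P$. Let $\nu_n\in\mathcal P$ represent the
functional $a\mapsto(\tilde\mu_n)_t(a(T_t))$ on $C(\Sigma)$, so that
$P_{\nu_n}=T_{\mu_n}$. For $w\in C$ put
$$\varphi_w(y)=\int_G\|y-hw\|^2\,dh,\qquad
 \Delta_w(y,\nu)=\varphi_w(y)-\varphi_w(P_\nu y).$$
If $g\in G$ and $V\in\Sigma$, then $h\mapsto gVh=(gVe)h$ preserves Haar measure.
Hence $\varphi_w(gVy)\leq\varphi_w(y)$.

Let $(y,\nu)$ be a cluster point of $\{(x_n,\nu_n)\}$. Asymptotic invariance
gives
\begin{equation}\label{EQ:inv}
 \int UVy\,d\nu(V)=P_\nu y
\end{equation}
for $U\in\mathcal S$, and so for all $U\in\Sigma$. In particular
$P_\nu y=\iint gVy\,d\nu\,dg$, and
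\begin{equation}\label{EQ:chain}
\begin{split}
 \varphi_w(P_\nu y)
 &\leq\int_G\Big(\iint\|gVy-hw\|\,d\nu\,dg\Big)^2dh\\
 &\leq\iint\varphi_w(gVy)\,d\nu\,dg\leq\varphi_w(y).
\end{split}
\end{equation}
Thus $\Delta_w\geq0$ at every cluster point.

Let $\theta$ be a weak$^*$ cluster point, as $k\to\infty$, of the probability
measures $\sum_{n\leq k}\alpha_n\delta_{(x_n,\nu_n)}/\sum_{n\leq k}\alpha_n$.
Since $\sum\alpha_n=\infty$, its support consists of cluster points of
$\{(x_n,\nu_n)\}$. By convexity,
$\alpha_n\Delta_w(x_n,\nu_n)\leq\varphi_w(x_n)-\varphi_w(x_{n+1})$, so
$\int\Delta_w\,d\theta\leq0$. Hence every $\Delta_w$ vanishes on $\supp\theta$.

Fix $(y,\nu)\in\supp\theta$ and $V_0\in\supp\nu$, and put $w=V_0y$.
Equality holds throughout \eqref{EQ:chain}. By continuity, for every $h\in G$
the function $(g,V)\mapsto\|gVy-hw\|$ is constant on $G\times\supp\nu$.
For $h=e$ it vanishes at $(e,V_0)$. So $gVy=ew$ on $G\times\supp\nu$.
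It follows that $P_\nu y=ew$ and $\varphi_w=\|\cdot-ew\|^2$.
Now $\Delta_w(y,\nu)=0$ gives $y=ew$, and \eqref{EQ:inv} with $U=T_se$ gives
$T_sy=y$ for all $s$. Therefore $\|x_n-y\|$ is nonincreasing. Since $y$ is a
cluster point of $\{x_n\}$, the proof is finished.
\end{proof}

We next remove compactness. The first alternative in the following theorem
covers every commutative semigroup. The second covers $X=B(S)$ and the usual
algebras of continuous functions.

\begin{thm}\label{THM:weak}
Let $C$ have the Opial property. Suppose that $S$ is left amenable or that $X$
is closed under products. Let $\{\mu_n\}$ be a strongly asymptotically left
invariant sequence of means on $X$.
If $\alpha_n\in[0,1]$ and $\sum_n\alpha_n=\infty$, then the sequence
\eqref{EQ:mann} converges weakly to a point of $\FS$.
\end{thm}

The proof rests on a lemma, in which we keep these assumptions and put
$z_n=T_{\mu_n}x_n$. We use the theorem of Phillips and Grothendieck that a Radon
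probability measure on $C$ with the weak topology is carried by a countable
union of norm compact sets; see \cite{Schwartz}. Consequently, integration with
respect to such a measure commutes with pointwise limits of uniformly bounded,
uniformly Lipschitz nets of functions.

\begin{lem}\label{LEM:key}
Let $\mathcal U$ be a free ultrafilter on $\N$ such that
$\lim_{\mathcal U}(\varphi(x_n)-\varphi(z_n))=0$ for every Lyapunov function
$\varphi$. Then $\wlim_{\mathcal U}z_n\in\FS$.
\end{lem}

\begin{proof}
Identify bounded functions on $C$ with continuous functions on $\Omega$, and
extend each $T_s$ continuously to $\Omega$. For $s\in S$ define a Radon
probability measure $m_s$ on $\Omega$ by
$$ m_s(g)=\lim_{\mathcal U}\,(\tilde\mu_n)_t\big(g(T_{st}x_n)\big).$$
Let $M$ be the weak$^*$ closed convex hull of these measures. The image of $m_s$
under $T_r$ is $m_{rs}$, so $S$ acts on $M$ by continuous affine mappings.
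We have $\|T_{s\mu_n}x_n-z_n\|\to0$. Hence \eqref{EQ:jensen} and the hypothesis
show that every $m\in M$ satisfies
\begin{equation}\label{EQ:M}
 m(g)\geq\lim_{\mathcal U}g(z_n),\qquad
 m(\varphi)\leq\lim_{\mathcal U}\varphi(x_n)=\lim_{\mathcal U}\varphi(z_n)
\end{equation}
for all Lipschitz convex $g$ and all Lyapunov functions $\varphi$.

The mapping $v:\Omega\to C$ is continuous for the weak topology of $C$.
We claim that there is a Radon measure $\pi$ on $C$ such that, for each $s$, some
$T_s$-invariant $m\in M$ has image $\pi$ under $v$.
If $S$ is left amenable, Day's fixed point theorem \cite{Day} gives one $m\in M$
which is invariant under all $T_s$. Suppose instead that $X$ is closed under
products. If $g$ is a polynomial in elements of $E^*$, then the functions
$t\mapsto g(T_tx_n)$ form a bounded sequence in $X$, so $m_s(g)$ does not depend
on $s$. By the Stone--Weierstrass theorem all $m\in M$ have the same image under
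$v$. The Markov--Kakutani theorem, applied to one $T_s$ at a time, proves the
claim.

Fix $s$ and a corresponding $m$. The function
$a(\omega)=\inf_{y\in C}d(\omega,y)$ is upper semicontinuous, and
Lemma \ref{LEM:opial} gives
$$ a(T_s\omega)\leq d(T_s\omega,T_sv(\omega))
 \leq d(\omega,v(\omega))=a(\omega).$$
The two ends have the same $m$-integral. So equality holds almost everywhere,
and Lemma \ref{LEM:opial} yields $v(T_s\omega)=T_sv(\omega)$ almost everywhere.
Put $\varphi(y)=\int\|y-w\|^2\,d\pi(w)$. Then
$$\varphi(T_sy)=\int\|T_sy-v(T_s\omega)\|^2\,dm(\omega)
 \leq\int\|y-v(\omega)\|^2\,dm(\omega)=\varphi(y).$$
As $s$ was arbitrary, $\varphi$ is a Lyapunov function.

Now fix any $m\in M$ with image $\pi$. The function $d$ is jointly continuous
for the norm topology of $C$. By Fubini's theorem and \eqref{EQ:M},
\begin{align*}
 \iint d(\omega,w)^2\,dm(\omega)\,d\pi(w)=m(\varphi)
 &\leq\int\lim_{\mathcal U}\|z_n-w\|^2\,d\pi(w)\\*
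 &\leq\int\Big(\int d(\omega,w)\,dm(\omega)\Big)^2d\pi(w).
\end{align*}
Hence $d(\cdot,w)$ is constant on $\supp m$ for all $w$ in a set $A$ with
$\pi(A)=1$. If $\omega,\omega'\in\supp m$ had distinct limits
$w=v(\omega)$ and $w'=v(\omega')$ in $A$, then Lemma \ref{LEM:opial} would give
$$ d(\omega,w)<d(\omega,w')=d(\omega',w')<d(\omega',w)=d(\omega,w).$$
So $\pi$ is the point mass at some $z\in C$. Then $\varphi=\|\cdot-z\|^2$, and
$\varphi(T_sz)\leq\varphi(z)=0$ shows that $z\in\FS$.
Finally, \eqref{EQ:M} with $g=\pm f$ gives $f(z)=\lim_{\mathcal U}f(z_n)$ for all
$f\in E^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:weak}]
Call $A\subset\N$ {\it small} if $\sum_{n\in A}\alpha_n<\infty$, and call an
ultrafilter {\it good} if it contains no small set. Good ultrafilters are free,
and every set which is not small belongs to one of them.
For a Lyapunov function $\varphi$ we have
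$$0\leq\alpha_n\big(\varphi(x_n)-\varphi(z_n)\big)
 \leq\varphi(x_n)-\varphi(x_{n+1}).$$
So $\{n:\varphi(x_n)-\varphi(z_n)>\varepsilon\}$ is small for each
$\varepsilon>0$, and Lemma \ref{LEM:key} applies to every good $\mathcal U$.

For $y\in\FS$, the function $\|\cdot-y\|$ is a Lyapunov function. Hence
$h(y)=\lim_n\|x_n-y\|$ exists and equals $\lim_{\mathcal U}\|z_n-y\|$.
By Lemmas \ref{LEM:opial} and \ref{LEM:key}, $\wlim_{\mathcal U}z_n$ is the
unique minimizer $z$ of $h$ on $\FS$. In particular it does not depend on the
good ultrafilter $\mathcal U$.

Let $\|f\|\leq1$ and $\varepsilon>0$. By the above,
$A=\{n:|f(z_n-z)|>\varepsilon\}$ is small. Iterating \eqref{EQ:mann}, we get for
$n>k$
$$|f(x_n-z)|\leq\varepsilon+\Big(\prod_{i=k}^{n-1}(1-\alpha_i)
 +\sum_{i\in A,\,i\geq k}\alpha_i\Big)\diam C.$$
Letting $n\to\infty$, then $k\to\infty$, and then $\varepsilon\to0$, we see that
$x_n\to z$ weakly.
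\end{proof}

\begin{rem}
Three of the hypotheses cannot be relaxed in the obvious way.
\begin{enumerate}
\item Suppose that $\sum\alpha_n<\infty$ and all $\alpha_n<1$. If every $T_t$ is
 the constant mapping with value $z\neq x_1$, then $\{x_n\}$ does not tend
 to $z$.
\item The word ``strongly'' cannot be deleted from Theorem \ref{THM:weak}.
 Let $\mathbb Z$ act by shifts on the unit ball of $\ell^2(\mathbb Z)$, and let
 $X$ consist of the functions with a limit as $|t|\to\infty$.
 For $\mu_{2k-1}=\delta_k$, $\mu_{2k}=\delta_{-k}$ and $\alpha_n=1$ we get
 $x_{2k+1}=x_1$ for all $k$, while $\FS=\{0\}$.
\item Asymptotic (P) cannot replace the Opial property in
 Theorem \ref{THM:weak}. Give $\ell^2\times\R$ the norm
 $\max\{\|x^+\|_2+\|x^-\|_2,|\tau|\}$. Its unit ball has asymptotic (P) by a
 gliding hump argument: two disjoint vectors whose positive and negative parts
 have norms $a$ and $b$ are at distance $2(a^2+b^2)^{1/2}\geq\sqrt2\,(a+b)$.
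 Apply Lemma \ref{LEM:star} to $u_n=(e_n,(-1)^n)$, and let $(\N,\max)$ act by
 $T_k=R_{\max(k,\cdot)}$. For $\mu_n=\delta_n$, $\alpha_n=1$ and $x_1=u_1$ we get
 $x_{n+1}=u_n$, which has no weak limit.
\end{enumerate}
\end{rem}

\section{Nonexpansive Retraction}\label{SC:retr}

In this section we say that $\mathcal S$ is {\it left reversible} if $S$ has a
topology for which multiplication is separately continuous, each mapping
$t\mapsto T_tx$ is norm continuous, and any two nonempty closed right ideals
meet. The discrete topology is allowed. Thus all groups and all left amenable
semigroups are included, with no continuity assumption.

The space $E$ has the {\it Radon--Nikod\'ym property} if and only if, for every
nonempty bounded set $D\subset E$ and every $\varepsilon>0$, some open half-space
meets $D$ in a nonempty set of diameter less than $\varepsilon$.
Reflexive spaces have this property; see \cite{DU}.

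\begin{thm}\label{THM:fixed}
If $E$ has the Radon--Nikod\'ym property and $\mathcal S$ is left reversible,
then $\FS\neq\varnothing$.
\end{thm}

We prepare four lemmas under these assumptions. The telescoping identity
\eqref{EQ:tele}, and the use of compact sets of limits and summable errors in
Lemma \ref{LEM:slice}, are adapted from \cite{OpenAI}. That proof relies on
approximate fixed points of a single mapping, which we do not have for a
semigroup. Lemmas \ref{LEM:net} and \ref{LEM:span} take their place.

Fix a minimal nonempty closed convex $\mathcal S$-invariant set $K\subset C$.
Every Lyapunov function on $K$ is constant, because its sublevel sets are closed,
convex and invariant. Let $W$ be the set of finite words in the alphabet $S$,
including the empty word $\varnothing$. For words, juxtaposition means
concatenation. We put $T_p=T_{t_1}\cdots T_{t_k}$ for $p=t_1\cdots t_k$, and
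$T_\varnothing=I$.

\begin{lem}\label{LEM:net}
There are $\rho\geq0$ and a universal net $\{b^j\}$ in $K^W$ such that
\begin{equation}\label{EQ:net}
 \lim_j\|T_tb^j_{pt}-b^j_p\|=0\quad\text{and}\quad\lim_j\|b^j_p-z\|=\rho
\end{equation}
for all $p\in W$, $t\in S$ and $z\in K$.
\end{lem}

\begin{proof}
The closure of a right ideal is a right ideal, and finitely many nonempty closed
right ideals always have a common point. In the manner of Lim \cite{Lim}, put
$r_s(z)=\sup_{x\in K}\|T_sx-z\|$ and $r=\inf_sr_s$. If $u\in\overline{sS}$, then
$r_u\leq r_s$. So the family $\{r_s\}$ is directed downward, and $r$ is convex
and $1$-Lipschitz. Since $r_{ts}(T_tz)\leq r_s(z)$, it is a Lyapunov function on
$K$. Let $\rho$ be its constant value.

The indices are the triples $j=(A,B,n)$, where $A\subset S$ and $B\subset K$ are
finite and nonempty and $n\in\N$, with the natural order. Given $j$, define
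nonempty closed right ideals by $J_0=S$ and
$J_{k+1}=\bigcap_{t\in A}\overline{tJ_k}$. Put $\theta=1/(n|B|)$, and let
$\bar z$ be the barycenter of $B$. By the first paragraph there is $u\in J_n$
with $r_u\leq\rho+\theta$ on $B$. Since $r_u(\bar z)\geq\rho$, there is $x\in K$
with $\|T_ux-\bar z\|\geq\rho-\theta$. For $z\in B$, convexity gives
$$\|T_ux-z\|\geq|B|(\rho-\theta)-(|B|-1)(\rho+\theta)\geq\rho-2/n.$$
Put $u_\varnothing=u$. Suppose that $p$ is a word in $A$ of length $k<n$ and
that $u_p\in J_{n-k}$ has been chosen. For $t\in A$ choose $u_{pt}\in J_{n-k-1}$
with $\|T_tT_{u_{pt}}x-T_{u_p}x\|<1/n$. Put $b^j_p=T_{u_p}x$ when $u_p$ is
defined, and $b^j_p=x$ otherwise.

The first limit in \eqref{EQ:net} is now clear. It implies
$\limsup_j\|b^j_p-z\|\leq r_t(z)$ for all $t$, so this upper limit is at most
$\rho$. It also implies $\|T_pb^j_p-b^j_\varnothing\|\to0$, so
$$\liminf_j\|b^j_p-z\|\geq\liminf_j\|b^j_\varnothing-T_pz\|\geq\rho.$$
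It remains to pass to a universal subnet.
\end{proof}

If $\rho=0$, then $K$ is a single point and Theorem \ref{THM:fixed} follows.
We therefore suppose that $\rho>0$ and seek a contradiction. Multiplying the
norm by a constant, we take $\rho=1$. Since the net is universal, all the weak
limits below exist. Put $a_p=\wlim_jb^j_p$.

The next proof uses small slices as Namioka and Asplund \cite{NA} do for the
Ryll-Nardzewski theorem.

\begin{lem}\label{LEM:span}
Let $\{K_p:p\in W\}$ be closed convex subsets of $K$ such that
$T_tK_{pt}\subset K_p$ and $a_{qp}\in K_p$ for all $p,q\in W$ and $t\in S$.
Then $K_p=K$ for all $p$.
\end{lem}

\begin{proof}
Consider the families $\{L_p\}$ of nonempty closed convex sets with
$L_{qp}\subset L_p\subset K_p$ for all $p$ and $q$. One of them is
$L_p=\overline{\co}\{a_{qp}:q\in W\}$. By weak compactness and Zorn's lemma we
may take a minimal one. Let $\varepsilon>0$, and let $H$ be an open half-space
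such that $L_\varnothing\cap H$ is nonempty and has diameter less than
$\varepsilon$. If all the sets $L_p\setminus H$ were nonempty, they would form a
strictly smaller family. Hence $L_p\subset L_\varnothing\cap H$ for some $p$.
Take $y\in L_p$. Since $\varnothing\neq L_{qp}\subset L_p\cap K_{qp}$, we have
$\dist(y,K_{qp})<\varepsilon$ for all $q$.

The inclusions $T_tK_{qt}\subset K_q$ show that
$\varphi(x)=\sup_q\dist(x,K_q)$ is a Lyapunov function on $K$, and that
$\varphi(T_py)\leq\varepsilon$. So $\varphi$ is constant, and the constant
is $0$.
\end{proof}

We now define {\it chains} $c=(p,w,\{\Phi^j\})$, where $p\in W$, $0<w\leq1$, and
each $\Phi^j:K\to K$ is $w$-Lipschitz. They are the triples obtained from
$(\varnothing,1,\{I\})$ by finitely many of the following operations.
\begin{itemize}
\item[(A)] For $t\in S$, pass to $(pt,w,\{\Phi^j\circ T_t\})$.
\item[(B)] For $x\in K$, $\alpha>0$ and $\beta,\gamma\geq0$ with
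 $\alpha+\beta+\gamma=1$, pass to
 $$\big(p,\ \alpha w,\ \{y\mapsto\Phi^j(\alpha y+\beta x+\gamma b^j_p)\}\big).$$
\end{itemize}
For a chain $c$ and $y\in K$, put
$$ D(c,y)=\frac1w\wlim_j\big(\Phi^jy-\Phi^jb^j_p\big),$$
and let $\mathcal D$ be the set of all these vectors. Each $D(c,\cdot)$ is
$1$-Lipschitz. By \eqref{EQ:net}, $\mathcal D$ lies in the unit ball, and
\begin{equation}\label{EQ:shift}
 D(c,T_ty)=D(c',y)\quad\text{if $c'$ comes from $c$ by (A) with this $t$.}
\end{equation}
For a convex combination $y=\sum_{n=1}^m\lambda_ny_n$ of points of $K$, put
$$ P_n=\wlim_j\Phi^j\Big(\sum_{l\leq n}\lambda_ly_l
 +\sum_{l>n}\lambda_lb^j_p\Big)\qquad(0\leq n\leq m).$$
If $\lambda_n>0$, let $c_n$ come from $c$ by (B) with $\alpha=\lambda_n$,
$\gamma=\sum_{l>n}\lambda_l$ and $\beta x=\sum_{l<n}\lambda_ly_l$. Then
\begin{equation}\label{EQ:tele}
 P_n-P_{n-1}=w\lambda_nD(c_n,y_n),\qquad
 D(c,y)=\sum_{\lambda_n>0}\lambda_nD(c_n,y_n).
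\end{equation}

\begin{lem}\label{LEM:upper}
For every chain $(p,w,\{\Phi^j\})$ and every $q\in W$ there is a real net
$\eta^i\to0$ such that
$$\limsup_j\|\Phi^jx^j-b^i_q\|\leq1-w+w\limsup_j\|x^j-b^i_{qp}\|+\eta^i$$
for every index $i$ and every net $\{x^j\}$ in $K$.
\end{lem}

\begin{proof}
For the initial chain take $\eta^i=0$. After (A), add
$w\|T_tb^i_{qpt}-b^i_{qp}\|$ to $\eta^i$. For (B), \eqref{EQ:net} gives
$$\limsup_j\|\alpha x^j+\beta x+\gamma b^j_p-b^i_{qp}\|
 \leq\alpha\limsup_j\|x^j-b^i_{qp}\|+\beta\|x-b^i_{qp}\|+\gamma,$$
so it is enough to add $w\beta(\|x-b^i_{qp}\|-1)$.
Both added terms tend to $0$ by \eqref{EQ:net}.
\end{proof}

By the Radon--Nikod\'ym property, fix an open half-space
$H=\{x:g(x)>\kappa\}$ such that $\mathcal D\cap H$ is nonempty and has diameter
less than $1/4$.

\begin{lem}\label{LEM:slice}
$D(c,a_{qp})\notin H$ for every chain $c=(p,w,\{\Phi^j\})$ and every $q\in W$.
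\end{lem}

\begin{proof}
Fix $d_0\in\mathcal D\cap H$, and write $d_0=(k-k')/w_0$ with $k,k'\in K$ and
$w_0>0$. Let $0<\varepsilon<w_0/8$, $\varepsilon_n=2^{-n}\varepsilon$ and
$a=a_{qp}$. The mapping
$$ Z(x,\gamma)=\wlim_j\Phi^j\big((1-\gamma)x+\gamma b^j_p\big)$$
from $K\times[0,1]$ into $K$ is Lipschitz for the norm.

We choose recursively indices $i_n$, points $y_n=b^{i_n}_{qp}$ and
$y_n'=b^{i_n}_q$, and functionals $f_n$ and $h_n$ of norm at most $1$.
At the $n$th step the norm compact set
$$ N_n=\{k,k'\}\cup Z\big(\co\{a,y_1,\dots,y_{n-1}\}\times[0,1]\big)$$
is already known. With $\eta^i$ from Lemma \ref{LEM:upper}, we require:
\begin{enumerate}
\item $|f_n(y_n'-z)-1|\leq\varepsilon_n$ for all $z\in N_n$;
\item $\eta^{i_n}\leq\varepsilon_n$, and
 $\|y_n-y_l\|\leq1+\varepsilon_n$ and $|h_l(y_n-a)|\leq\varepsilon_n$ for $l<n$;
\item $h_n(y-a)\geq\delta_n$ for $y\in\co\{y_1,\dots,y_n\}$, where $\delta_n$ is
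 the distance from $a$ to this convex hull.
\end{enumerate}
For (i), take an $\varepsilon_n/2$-net $z_1,\dots,z_r$ of $N_n$ with barycenter
$\bar z$, and let $f^i$ norm $b^i_q-\bar z$. By \eqref{EQ:net}, each
$f^i(b^i_q-z_l)$ has upper limit at most $1$, and their average tends to $1$.
So each of them tends to $1$, and $f^i$ satisfies (i) for all large $i$.
Condition (ii) also holds for all large $i$. Once $i_n$ is chosen, the
separation theorem gives $h_n$.

Let $u$ be a weak cluster point of $\{y_n\}$. By (ii), $h_l(u-a)=0$ for all $l$.
Hence (iii) gives $\delta_l\leq\dist(u,\co\{y_1,\dots,y_l\})$, which tends to $0$
by Mazur's theorem. Thus $a\in\overline{\co}\{y_n:n\in\N\}$.

Let $y=\sum_{n=1}^m\lambda_ny_n$ be any convex combination, and use the notation
of \eqref{EQ:tele}. Lemma \ref{LEM:upper}, (ii) and \eqref{EQ:net} give
$$\|P_n-y_n'\|\leq1-w+w(1-\lambda_n+\varepsilon_n)+\varepsilon_n
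 \leq1-w\lambda_n+2\varepsilon_n.$$
Since $P_{n-1}\in N_n$, it follows from (i) that
$$ f_n(P_n-P_{n-1})=f_n(y_n'-P_{n-1})-f_n(y_n'-P_n)
 \geq w\lambda_n-3\varepsilon_n.$$
Again by (i), $|f_n(d_0)|\leq2\varepsilon_n/w_0<1/4$.
If $\lambda_n>0$ and $D(c_n,y_n)\in H$, then $f_n(D(c_n,y_n))\leq1/2$, and so
$\lambda_n\leq6\varepsilon_n/w$. These indices therefore have total weight at
most $6\varepsilon/w$, and \eqref{EQ:tele} gives
$$ g(D(c,y))\leq\kappa+6(\|g\|+|\kappa|)\varepsilon/w .$$
By continuity the same holds with $a$ in place of $y$. Letting
$\varepsilon\to0$, we get $g(D(c,a))\leq\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:fixed}]
Let $K_p$ be the set of $y\in K$ such that $D(c,y)\notin H$ for every chain $c$
with word $p$. This set is closed, and it is convex by \eqref{EQ:tele}.
We have $T_tK_{pt}\subset K_p$ by \eqref{EQ:shift}, and $a_{qp}\in K_p$ by
Lemma \ref{LEM:slice}. So Lemma \ref{LEM:span} gives $K_p=K$ for all $p$.
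This says that $\mathcal D\cap H=\varnothing$, a contradiction.
\end{proof}

We can now construct the retraction.

\begin{thm}\label{THM:retract}
Assume one of the following:
\begin{enumerate}
\item $E$ has the Radon--Nikod\'ym property and $\mathcal S$ is left reversible;
\item $C$ has property {\rm(P)} and $X$ has a left invariant mean $\mu$.
\end{enumerate}
Then there is a nonexpansive retraction $Q$ of $C$ onto $\FS$ which preserves
every closed convex $\mathcal S$-invariant subset of $C$. If $B(S)$ has a right
invariant mean, then $Q$ can be chosen so that $QT_t=T_tQ=Q$ for all $t\in S$.
\end{thm}

\begin{proof}
Every nonempty closed convex invariant set meets $\FS$. In case (i) this is
Theorem \ref{THM:fixed}. In case (ii) apply Kirk's theorem \cite{Kirk} to
$T_\mu$ and use Theorem \ref{THM:chara}.

The rest follows Bruck's method \cite{Bruck}. Let $\mathcal N$ be the set of
nonexpansive self-mappings of $C$ which preserve every closed convex invariant
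set. It is a convex semigroup containing $\mathcal S$ and $I$, and its members
fix each point of $\FS$. It is compact for pointwise weak convergence, and so is
each set $\mathcal NU$ with $U\in\mathcal N$. By Zorn's lemma, choose
$Q\in\mathcal N$ with $\mathcal NQ$ minimal. For $x\in C$, the set
$\mathcal NQx$ is closed, convex and invariant. Hence $UQx\in\FS$ for some
$U\in\mathcal N$. By minimality $Q=VUQ$ for some $V\in\mathcal N$, so
$Qx=UQx\in\FS$.

If $\nu$ is a right invariant mean on $B(S)$, then $T_\nu\in\mathcal N$ and
$T_\nu T_t=T_\nu$. As in \cite{Suzuki}, we replace $Q$ by $QT_\nu$.
\end{proof}

Theorems \ref{THM:chara} and \ref{THM:fixed} have the following consequences.

\begin{cor}
Every group of surjective isometries of a nonempty bounded closed convex subset
of a reflexive space has a common fixed point. The isometries need not be affine
or weakly continuous, and the group need not be amenable.
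\end{cor}

\begin{cor}
If $E$ is reflexive with the Kadec--Klee property and $\mathcal S$ is left
reversible, then $F(T_\mu)=\FS$ for every left invariant mean $\mu$ on $X$.
\end{cor}

\section{$S=\N\times\N$ and $S=[0,\infty)$}

We close with the two cases treated in \cite{Suzuki}. In both corollaries, $C$
has the Opial property, $x_1\in C$, $\alpha_n\in[0,1]$ and
$\sum_n\alpha_n=\infty$. They follow from Theorem \ref{THM:weak}, because
averages over growing rectangles or intervals are strongly asymptotically
invariant. When $C$ is compact, the Opial property is automatic and the
convergence is strong.

\begin{cor}
Let $T$ and $U$ be commuting nonexpansive self-mappings of $C$, and let $k_n$
and $l_n$ be positive integers tending to infinity. Then the sequence given by
$$ x_{n+1}=\frac{\alpha_n}{k_nl_n}\sum_{i=1}^{k_n}\sum_{j=1}^{l_n}T^iU^jx_n
 +(1-\alpha_n)x_n$$
converges weakly to a point of $F(T)\cap F(U)$.
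\end{cor}

\begin{cor}
Let $\{T_t:t\geq0\}$ be a strongly continuous one-parameter nonexpansive
semigroup on $C$, and let $t_n$ be any positive numbers tending to infinity.
Then the sequence given by
$$ x_{n+1}=\frac{\alpha_n}{t_n}\int_0^{t_n}T_sx_n\,ds+(1-\alpha_n)x_n$$
converges weakly to a common fixed point of the semigroup.
\end{cor}

\begin{thebibliography}{99}

\bibitem{Alspach} D. E. Alspach, {\it A fixed point free nonexpansive map},
Proc. Amer. Math. Soc. {\bf 82} (1981), 423--424.

\bibitem{AT} S. Atsushiba and W. Takahashi, {\it Weak and strong convergence
theorems for nonexpansive semigroups in a Banach space satisfying Opial's
condition}, Sci. Math. Jpn. {\bf 65} (2007), 147--160.

\bibitem{Barroso} C. S. Barroso, {\it Every Banach space isomorphic to $c_0$ has
the weak fixed point property}, arXiv:2612.09234.

\bibitem{BJM} J. F. Berglund, H. D. Junghenn and P. Milnes, {\it Analysis on
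Semigroups}, Wiley, 1989.

\bibitem{Borz} S. Borzdy\'nski, {\it Lau's fixed point problem for elementary
amenable groups and finite left amenable semigroups}, arXiv:2611.19666.

\bibitem{Bruck} R. E. Bruck, {\it A common fixed point theorem for a commuting
family of nonexpansive mappings}, Pacific J. Math. {\bf 53} (1974), 59--71.

\bibitem{Bynum} W. L. Bynum, {\it A class of spaces lacking normal structure},
Compositio Math. {\bf 25} (1972), 233--236.

\bibitem{Day} M. M. Day, {\it Fixed-point theorems for compact convex sets},
Illinois J. Math. {\bf 5} (1961), 585--590.

\bibitem{DU} J. Diestel and J. J. Uhl, Jr., {\it Vector Measures},
Amer. Math. Soc., 1977.

\bibitem{GK} K. Goebel and W. A. Kirk, {\it Topics in Metric Fixed Point
Theory}, Cambridge Univ. Press, 1990.

\bibitem{Kang} J. I. Kang, {\it Fixed point set of semigroups of non-expansive
mappings and amenability}, J. Math. Anal. Appl. {\bf 341} (2008), 1445--1456.

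\bibitem{Kirk} W. A. Kirk, {\it A fixed point theorem for mappings which do not
increase distances}, Amer. Math. Monthly {\bf 72} (1965), 1004--1006.

\bibitem{LMT} A. T.-M. Lau, H. Miyake and W. Takahashi, {\it Approximation of
fixed points for amenable semigroups of nonexpansive mappings in Banach spaces},
Nonlinear Anal. {\bf 67} (2007), 1211--1225.

\bibitem{Lim} T.-C. Lim, {\it Characterizations of normal structure},
Proc. Amer. Math. Soc. {\bf 43} (1974), 313--319.

\bibitem{NA} I. Namioka and E. Asplund, {\it A geometric proof of
Ryll-Nardzewski's fixed point theorem}, Bull. Amer. Math. Soc. {\bf 73} (1967),
443--445.

\bibitem{OpenAI} OpenAI, {\it Fixed points of nonexpansive maps in reflexive
Banach spaces}, preprint, September 24, 2026, github.com/openai/math.

\bibitem{Schwartz} L. Schwartz, {\it Radon Measures on Arbitrary Topological
Spaces and Cylindrical Measures}, Oxford Univ. Press, 1973.

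\bibitem{SS} B. Sims and M. A. Smyth, {\it On some Banach space properties
sufficient for weak normal structure and their permanence properties},
Trans. Amer. Math. Soc. {\bf 351} (1999), 497--513.

\bibitem{Suzuki} T. Suzuki, {\it Common fixed points of commutative semigroups
of nonexpansive mappings}, arXiv:math/0404428.

\bibitem{TX} K.-K. Tan and H.-K. Xu, {\it On fixed point theorems of
nonexpansive mappings in product spaces}, Proc. Amer. Math. Soc. {\bf 113}
(1991), 983--989.

\bibitem{Tanaka} R. Tanaka, {\it Reading OpenAI's fixed-point argument in
reflexive Banach spaces: Ordered trees, finite switching, and an RNP extension},
Exact Mathematics with AI, expository note, October 16, 2026.

\end{thebibliography}
\end{document}
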